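\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\tauin}{\boldsymbol{\tau}_{\rm in}}
\newcommand{\tauout}{\boldsymbol{\tau}_{\rm out}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{notation}{Definition-Notation}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
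\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the master Graham--Hoffman--Hosoya identities]
{A factorization of the additive-multiplicative distance matrix, and a
short proof of the master Graham--Hoffman--Hosoya identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choudhury and Khare [arXiv:2309.08691] attached to a graph with weighted
blocks a multiplicative distance matrix $M$, an additive-multiplicative
distance matrix $D$, and an invariant $\kappa(D)$. Their main theorem
computes $\det(D)$, the cofactor-sum $\cof(D)$, and $\kappa(D)$ from the
blocks, over any commutative ring. It extends the identities of
Graham--Hoffman--Hosoya [\textit{J.\ Graph Theory} 1977].

We give a short, self-contained proof of the whole theorem. A telescoping
sum yields the matrix $M^{-1}D$ explicitly. Its column sums are all
equal, and the difference of any two vertices of a block is an
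eigenvector. This evaluates $\det(D + \bz\one^T)$ for every vector $\bz$,
and the three invariants come from three choices of $\bz$. The same
computation gives short proofs of the theorems of Choudhury and Khare on
the minors and the inverse of $D$.
\end{abstract}

\maketitle
\tableofcontents

\begin{notation}
Throughout, $R$ is a commutative ring with $1$, and $G$ is a finite
strongly connected directed graph on a vertex set $V$. We exclude the
trivial case $|V| = 1$. Orientations play no part in the arguments: paths,
connectedness and cut-vertices refer to the underlying undirected graph.
Its blocks, the \emph{strong blocks} of $G$, are $G_e$ for $e \in E$. The
block $G_e$ has vertex set $V_e$, of size $p_e \geq 2$.

Joining each $e \in E$ to the elements of $V_e$ gives a tree $T$ on $V
\sqcup E$, the \emph{block tree} (see \cite[Chapter 4]{Harary}). A vertex
$v$ lies on every path of $G$ from $i$ to $j$ if and only if it lies on
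the path of $T$ from $i$ to $j$. We then say that $v$ is \emph{between}
$i$ and $j$.

We write $\be_j$ for the standard basis vectors and $\one$ for an
all-ones vector, and set $J := \one\one^T$ and $\cof(A) := \one^T \adj(A)
\one$. We use two textbook facts, the matrix determinant lemma and the
Schur complement formula, in the following form.
\end{notation}

\begin{lemma}\label{Lbasic}
Let $A$ be a square matrix over $R$.
\begin{enumerate}
\item For every vector $\bz$, $\det(A + \bz\one^T) = \det(A) + \one^T
\adj(A) \bz$. In particular, $\det(A + J) = \det(A) + \cof(A)$.
\item If $A_{vv} = 1$, then $\det(A) = \det(A_{ij} - A_{iv}A_{vj})_{i,j
\neq v}$.
\end{enumerate}
\end{lemma}

\section{The additive-multiplicative distance matrix and its
invariants}\label{S1}

Graham and Pollak \cite{GP} found that all trees of a given order have
distance matrices with the same determinant. Graham, Hoffman and Hosoya
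\cite{GHH} explained this by showing that, for any graph, the determinant
and cofactor-sum of the distance matrix are determined by those of the
blocks. Versions of their identities for $q$-distances and for
multiplicative distances appear in \cite{S,BS,CK-tree}. Choudhury and
Khare \cite{CK} placed all of these in the following framework.

\begin{definition}[From \cite{CK}]
A \emph{block-datum} on $G$ consists of a scalar $a_e \in R$ and a matrix
$M_e \in R^{V_e \times V_e}$ with diagonal entries $1$, for each $e \in
E$. The \emph{multiplicative distance matrix} $M = (m_{ij})$ and the
\emph{additive-multiplicative distance matrix} $D = (d_{ij})$ are the $V
\times V$ matrices that restrict on each $V_e$ to $M_e$ and to $D_e :=
a_e(M_e - J)$ respectively, and satisfy
\begin{equation}\label{Erule}
m_{ij} = m_{iv} m_{vj}, \qquad d_{ij} = d_{iv} + m_{iv} d_{vj}
\qquad \text{whenever $v$ is between $i$ and $j$.}
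\end{equation}
For $v \in V$, set
\[
\kappa(D,v) := \det \left( d_{ij} - d_{iv} - m_{iv} d_{vj}
\right)_{i,j \in V \setminus \{v\}}.
\]
\end{definition}

The rules \eqref{Erule} are consistent, since they say that the matrices
$\left(\begin{smallmatrix} m_{ij} & d_{ij} \\ 0 & 1
\end{smallmatrix}\right)$ multiply along paths of $T$. In \cite{CK}, the
matrices $M, M_e, D, D_e$ are called $D^*_G, D^*_{G_e}, D_{\mathcal G},
D_{\mathcal G_e}$.

The main result of \cite{CK} is a set of ``master''
Graham--Hoffman--Hosoya (GHH) identities for $\det(D)$, $\cof(D)$ and
$\kappa(D,v)$. This paper derives them from an explicit formula for
$M^{-1}D$.

\begin{remark}[Earlier proofs]
The only earlier proof that we know for general graphs is the one in
\cite{CK}. It inducts on the number of blocks, and computes $\kappa(D,v)$
in two cases according to whether $v$ is a cut-vertex. In the harder case
it reduces a $(2k+2) \times (2k+2)$ array of matrices, where $k$ counts
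the cut-vertices in the block containing $v$. The formulas for $\det(D)$
and $\cof(D)$ then need a second induction and a gluing theorem from
\cite{CK-tree}. For trees, the formula for $\det(D)$ also has a
combinatorial proof by non-intersecting paths \cite{BEGLR}.

The proof below has no induction on blocks and no case distinction. It
treats the three invariants together, and takes for granted only the
block tree and Lemma~\ref{Lbasic}.
\end{remark}

\begin{remark}[Borrowed ideas]
Several ingredients come from earlier work.
\begin{enumerate}
\item Subtracting from each column the column of its parent in a rooted
tree goes back to \cite{GP,GHH}. Lemma~\ref{Lmult} is due to Bapat and
Sivasubramanian \cite{BS} (see also \cite[Theorem C]{CK-tree}); we
include the usual proof.

\item The maps $\pi_e$ below are gate maps in the sense of Dress and
Scharlau \cite{DS}. In Leinster's terminology \cite{Leinster},
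$M_e^{-1}\one$ is the weighting of $M_e$, and $\one^T M^{-1} \one$ is the
magnitude of $M$. The calculation \eqref{Eweight} is the one behind his
inclusion-exclusion formula \cite[Section 2.3]{Leinster}.

\item Passing to indeterminate weights is the Zariski density argument of
\cite{CK-tree,CK}. Also, the inverse formula of \cite{CK} amounts to a
description of $D^{-1}M$, and an equivalent of the first identity in
\eqref{Eeigen} is deduced from it there. Our contribution is to compute
$M^{-1}D$ directly from the definition, and to obtain everything else from
it.
\end{enumerate}
\end{remark}

\noindent\textbf{Organization.}
Each remaining section treats one of the three main theorems of
\cite{CK}. Section~\ref{S2} contains the complete proof of the master GHH
identities. Sections~\ref{S3} and~\ref{S4}, which are independent of each
other, apply the same computation to the minors and to the inverse of
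$D$.

\section{Theorem \ref{TA}: The master GHH identities}\label{S2}

\begin{utheorem}[Choudhury--Khare {\cite[Section 2]{CK}}]\label{TA}
Given a block-datum on $G$ over $R$, set $\rho := \prod_{e \in E}
a_e^{p_e-1}$. Then for every vertex $v$,
\begin{equation}\label{EA1}
\kappa(D,v) = \rho \det(M).
\end{equation}
Denote this common value by $\kappa(D)$; in particular $\kappa(D_e) =
a_e^{p_e-1}\det(M_e)$. Then
\begin{align}
\kappa(D) &= \prod_{e \in E} \kappa(D_e), \label{EA2}\\
\frac{\det(D)}{\kappa(D)} &= \sum_{e \in E}
\frac{\det(D_e)}{\kappa(D_e)}, \label{EA3}\\
\frac{\cof(D)}{\kappa(D)} - 1 &= \sum_{e \in E} \left(
\frac{\cof(D_e)}{\kappa(D_e)} - 1 \right), \label{EA4}\\
\cof(D) &= \rho \cof(M), \qquad
\frac{\cof(D)}{\kappa(D)} = \frac{\cof(M)}{\det(M)}. \label{EA5}
\end{align}
Nothing is assumed invertible: an identity with fractions stands for the
one obtained by multiplying through by $\kappa(D)$ and formally cancelling
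the denominators.
\end{utheorem}

Before the proof, we set up some notation on the block tree. For $e \in
E$ and $i \in V$, let $\pi_e(i) \in V_e$ be the neighbor of $e$ on the
path of $T$ from $e$ to $i$. This vertex is between $i$ and every element
of $V_e$, so
\begin{equation}\label{Egate}
m_{ij} = m_{i,\pi_e(i)} \, m_{\pi_e(i),j} \qquad (i \in V,\ j \in V_e).
\end{equation}

Root $T$ at any $r \in V$. Then $e$ has parent $r_e := \pi_e(r)$ and set
of children $W_e := V_e \setminus \{r_e\}$, and the sets $W_e$ partition
$V \setminus \{r\}$. Order $V$ by listing first $r$, and then the sets
$W_e$ one at a time by increasing depth. Thus $r_e$ precedes $W_e$.
Moreover, a vertex $i$ that precedes $W_e$ is not a descendant of $e$, so
it has $\pi_e(i) = r_e$.

\begin{lemma}\label{Lmult}
$\det(M) = \prod_{e \in E} \det(M_e)$.
\end{lemma}

\begin{proof}
Multiply $M$ on the right by the unitriangular matrix with columns
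$\be_r$ and $\be_j - m_{r_e j}\be_{r_e}$ $(e \in E,\ j \in W_e)$. For $j
\in W_e$ the new $(i,j)$ entry is $m_{ij} - m_{i r_e} m_{r_e j}$, which
vanishes by \eqref{Egate} if $i$ precedes $W_e$. So the product is block
triangular. Its first diagonal block is $m_{rr} = 1$, and its diagonal
block on $W_e$ has determinant $\det(M_e)$ by Lemma~\ref{Lbasic}(2).
\end{proof}

If $M$ is invertible, then so is every $M_e$. In that case let $\btau_e
\in R^V$ be the vector $M_e^{-1}\one$, extended by zeros outside $V_e$,
and set
\[
s_e := 1 - \one^T \btau_e, \qquad \alpha := \sum_{e \in E} a_e s_e.
\]

\begin{prop}[Factorization]\label{Pfactor}
Suppose $M$ is invertible. Then $D = MB$, where $B$ has columns
\begin{equation}\label{EB}
B\be_j = \sum_{e \in E} a_e \left( \be_{\pi_e(j)} - \btau_e \right).
\end{equation}
Consequently,
\begin{equation}\label{Eeigen}
\one^T B = \alpha \one^T, \qquad
B(\be_j - \be_k) = a_e (\be_j - \be_k) \quad \text{for } j,k \in V_e,
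\end{equation}
and for every $\bz \in R^V$,
\begin{equation}\label{Ekey}
\det(D + \bz\one^T) = \rho \det(M) \left( \alpha + \one^T M^{-1} \bz
\right).
\end{equation}
\end{prop}

\begin{proof}
Walk along $T$ from $i$ to $j$. If the walk passes through $e$, then it
arrives from $u = \pi_e(i)$ and leaves to $w = \pi_e(j)$, and
\eqref{Erule} gives
\[
d_{iw} - d_{iu} = m_{iu} \, a_e (m_{uw} - 1) = a_e (m_{iw} - m_{iu}).
\]
If the walk misses $e$, then $\pi_e(i) = \pi_e(j)$. Since $d_{ii} = 0$,
adding the increments yields
\[
d_{ij} = \sum_{e \in E} a_e \left( m_{i,\pi_e(j)} - m_{i,\pi_e(i)}
\right).
\]
This is the $(i,j)$ entry of $MB$, because by \eqref{Egate} and the
definition of $\btau_e$,
\begin{equation}\label{Eweight}
(M\btau_e)_i = m_{i,\pi_e(i)} \sum_{k \in V_e} m_{\pi_e(i),k} (\btau_e)_k
= m_{i,\pi_e(i)}.
\end{equation}

Summing the entries of \eqref{EB} gives the first identity in
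\eqref{Eeigen}. The second holds because $\pi_e$ fixes $j$ and $k$, while
$\pi_f(j) = \pi_f(k)$ for all $f \neq e$.

Finally, consider the basis of $R^V$ formed by $\be_r$ and the vectors
$\be_j - \be_{r_e}$ $(e \in E,\ j \in W_e)$. In this basis, the
$\be_r$-coordinate of a vector is the sum of its entries. By
\eqref{Eeigen}, the matrix $B + M^{-1}\bz\one^T$ multiplies $\be_j -
\be_{r_e}$ by $a_e$, and sends $\be_r$ to a vector with entry sum $\alpha
+ \one^T M^{-1}\bz$. It is therefore triangular in this basis, with
determinant $\rho\,(\alpha + \one^T M^{-1}\bz)$. Multiplying by $\det(M)$
gives \eqref{Ekey}.
\end{proof}

If every $a_e$ is replaced by $1$, then $M$ and the $\btau_e$ are
unchanged, while $D$ becomes $M - J$ by \eqref{Erule}. So the proposition
also gives
\begin{equation}\label{Eones}
\sum_{e \in E} \left( \be_{\pi_e(j)} - \btau_e \right) = \be_j -
M^{-1}\one, \qquad \sum_{e \in E} s_e = 1 - \one^T M^{-1} \one.
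\end{equation}

\begin{proof}[Proof of Theorem~\ref{TA}]
All assertions are polynomial identities over $\mathbb{Z}$ in the $a_e$
and the off-diagonal entries of the $M_e$. We may therefore take these to
be indeterminates, and work in their field of rational functions over
$\mathbb{Q}$. Each $\det(M_e)$ has constant term $1$, so $M$ is invertible
and \eqref{Ekey} applies.

First take $\bz = (M - D)\be_v$. Then $A := D + \bz\one^T$ has entries
$A_{ij} = d_{ij} + m_{iv} - d_{iv}$, so
\[
A_{vv} = 1, \qquad A_{ij} - A_{iv}A_{vj} = d_{ij} - d_{iv} - m_{iv}d_{vj}.
\]
Hence $\det(A) = \kappa(D,v)$. On the other hand $\one^T M^{-1}\bz =
\one^T(\be_v - B\be_v) = 1 - \alpha$, so \eqref{Ekey} is precisely
\eqref{EA1}. Lemma~\ref{Lmult} then gives \eqref{EA2}.

Next take $\bz = 0$ and $\bz = \one$. By Lemma~\ref{Lbasic}(1),
\begin{equation}\label{Eratios}
\frac{\det(D)}{\kappa(D)} = \sum_{e \in E} a_e s_e, \qquad
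\frac{\cof(D)}{\kappa(D)} = \one^T M^{-1} \one = \frac{\cof(M)}{\det(M)},
\end{equation}
which proves \eqref{EA5}. For the one-block graph $G_e$, these formulas
read
\begin{equation}\label{Eblock}
\frac{\det(D_e)}{\kappa(D_e)} = a_e s_e, \qquad
\frac{\cof(D_e)}{\kappa(D_e)} = 1 - s_e.
\end{equation}
So \eqref{EA3} is the first identity in \eqref{Eratios}, and \eqref{EA4}
is the second identity in \eqref{Eones}.
\end{proof}

\subsection{Application: The meaning of the third invariant}

The triangular form of $B$ also gives its characteristic polynomial.

\begin{cor}
If $M$ is invertible and $t$ is an indeterminate, then
\[
\det(D - tM) = \det(M) \, (\alpha - t) \prod_{e \in E} (a_e - t)^{p_e-1}.
\]
\end{cor}

Thus $\det(D)$ is $\det(M)$ times the product of all eigenvalues of
$M^{-1}D$, and $\kappa(D)$ is the same product with the eigenvalue
$\alpha$ left out. When $G$ is a tree and $M_e =
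\left(\begin{smallmatrix} 1 & m_e \\ m'_e & 1 \end{smallmatrix}\right)$,
the eigenvalues are the edgeweights $a_e$ together with
\[
\alpha = \sum_{e \in E} \frac{a_e (m_e - 1)(m'_e - 1)}{m_e m'_e - 1},
\]
which is the sum occurring in the determinant formula of \cite{CK-tree}.

\section{Theorem \ref{TB}: Minors of the distance matrix}\label{S3}

Write $A_U$ for the principal submatrix of $A$ on $U \subseteq V$, and
$A_{I|J'}$ for $A$ with the rows in $I$ and the columns in $J'$ deleted.
Suppose $U$ induces a connected subgraph and $|U| \geq 2$. Let $E_U := \{
e \in E : |V_e \cap U| \geq 2 \}$. Every vertex between two elements of
$U$ lies in $U$, so $U \sqcup E_U$ spans a subtree of $T$. This is the
block tree of the graph whose blocks are cliques on the sets $V_e \cap U$,
$e \in E_U$. The restricted block-datum on that graph has matrices $M_U$
and $D_U$, so Section~\ref{S2} applies to them.

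\begin{utheorem}[Choudhury--Khare {\cite[Section 3]{CK}}]\label{TB}
Let $I, J' \subseteq V$ with $|I| = |J'| \leq |V| - 3$, and put $U := V
\setminus (I \cap J')$ and $S := V \setminus (I \cup J')$. Suppose $U$
induces a connected subgraph. Suppose also that for each $w \in I
\setminus J'$ some vertex $p(w) \in S$ is between $w$ and every element
of $V \setminus I$, and likewise with $I$ and $J'$ exchanged. For $e \in
E_U$ let $D^\circ_e := D_{V_e \cap U}$, and for $x \in R$ let $\Delta :=
\det (D + xJ)_{I|J'}$.
\begin{enumerate}
\item If $I = J'$, then, with denominators cancelled as before,
\[
\Delta = \prod_{e \in E_U} \kappa(D^\circ_e) \left[ x + \sum_{e \in E_U}
(a_e - x) \left( 1 - \frac{\cof(D^\circ_e)}{\kappa(D^\circ_e)} \right)
\right].
\]

\item If $I \setminus J' = \{i_0\}$ and $J' \setminus I = \{j_0\}$, then
there are $g, h \in E_U$ with $V_g \cap U = \{i_0, p(i_0)\}$ and $V_h \cap
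U = \{j_0, p(j_0)\}$. With $U$ ordered so that $i_0$ is first and $j_0$ is
last,
\[
\Delta = (-1)^{|U|-1} a_g (a_h - x) (m_{p(i_0),i_0} - 1)
(m_{j_0,p(j_0)} - 1) \prod_{e \in E_U \setminus \{g,h\}}
\kappa(D^\circ_e).
\]

\item If $|J' \setminus I| \geq 2$, then $\Delta = 0$.
\end{enumerate}
\end{utheorem}

\begin{remark}
We have made two conventions explicit. First, the sign in (2) depends on
the ordering. Ours is the one used in the proof in \cite{CK}, after its
reduction to $U = V$. Second, \cite{CK} indexes the products by the blocks
of the subgraph induced on $U$. These are our sets $V_e \cap U$, unless
deleting $I \cap J'$ breaks a block into several. In that case the pieces
must be kept together. For instance, deleting the vertex $4$ from the
cycle $1234$ leaves a path, but the minor still involves the free
parameter $m_{13}$.
\end{remark}

The row and column operations below are those of \cite{CK}. We apply them
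at every $w \in J' \setminus I$, whether or not it is adjacent to $p(w)$,
which removes the need for sub-cases.

\begin{proof}[Proof of Theorem~\ref{TB}]
Again we may take the weights and $x$ to be indeterminates. Part (1) is
\eqref{Ekey} for $D_U$ with $\bz = x\one$, combined with \eqref{Eones} and
\eqref{Eblock}.

For each $w \in J' \setminus I$, subtract $m_{w,p(w)}$ times row $p(w)$
from row $w$. By \eqref{Erule}, row $w$ becomes
\[
\left( d_{w,p(w)} + x(1 - m_{w,p(w)}) \right) \one^T.
\]
Two such rows force $\Delta = 0$, which proves (3).

In case (2), $p(i_0)$ is between $i_0$ and every other element of $U$. So
it is the only other element of $U$ sharing a block with $i_0$, and
similarly for $j_0$. This gives $g$ and $h$, and shows that $S$ is
connected with $E_S = E_U \setminus \{g,h\}$. After the row operation,
subtract column $p(i_0)$ from column $i_0$. By \eqref{Erule},
\[
\Delta = \det \begin{pmatrix} \mu M_S \be_{p(i_0)} & D_S + xJ \\
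0 & \lambda \one^T \end{pmatrix}
= (-1)^{|S|+1} \lambda \mu \; \one^T \adj(D_S + xJ) M_S \be_{p(i_0)},
\]
where $\mu = a_g(m_{p(i_0),i_0} - 1)$ and $\lambda = (a_h -
x)(m_{j_0,p(j_0)} - 1)$. By Lemma~\ref{Lbasic}(1) and \eqref{Ekey},
\[
\one^T \adj(D_S + xJ) M_S \be_{p(i_0)}
= \det(D_S + xJ + M_S \be_{p(i_0)} \one^T) - \det(D_S + xJ)
= \kappa(D_S).
\]
Now (2) follows from \eqref{EA2}, since $|U| = |S| + 2$.
\end{proof}

\section{Theorem \ref{TC}: The inverse of the distance matrix}\label{S4}

The last theorem of \cite{CK} extends the inverse formula of Graham and
Lov\'asz \cite{GL} for trees. It is proved there by a six-step induction
with Schur complements. Given \eqref{EB}, one matrix multiplication
suffices.

Assume that $D$ and $M$ are invertible over $R$. By \eqref{Ekey}, $\det(D)
= \rho \det(M) \alpha$. Hence $\alpha$, all $a_e$, and all $\kappa(D_e)$
are units, and \eqref{Eratios} and \eqref{Eblock} hold in $R$.

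\begin{definition}[From \cite{CK}]
Let $\tauout := M^{-1}\one$ and $\tauin^T := \one^T M^{-1}$. For $i \in
V_e$, let $G_{i \to e}$ be the subgraph induced on $i$ together with the
component of $G - i$ that meets $V_e$. Set
\[
\beta_i := \frac{\kappa(D)}{\det(D)} \sum_{e \,:\, i \in V_e}
\frac{1}{a_e} \sum_{f \,:\, G_f \subseteq G_{i \to e}}
\frac{\det(D_f)}{\kappa(D_f)}.
\]
The matrix $C$ has entries $C_{ii} := \beta_i$, and $C_{ij} := \beta_i -
1/a_e$ if $j \neq i$ lies in $G_{i \to e}$.
\end{definition}

\begin{utheorem}[Choudhury--Khare {\cite[Section 4]{CK}}]\label{TC}
If $D$ and $M$ are invertible, then
\[
D^{-1} = \frac{\kappa(D)}{\det(D)} \, \tauout \tauin^T + C M^{-1}.
\]
\end{utheorem}

\begin{proof}
Fix $i, j \in V$. For each $e$ with $i \in V_e$, let $\bchi_e$ be the
indicator vector of the vertices of $G_{i \to e}$ other than $i$. Row $i$
of $C$ and column $j$ of $B$ are, respectively,
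\[
\beta_i \one^T - \sum_{e \,:\, i \in V_e} \frac{1}{a_e} \bchi_e^T
\qquad \text{and} \qquad \sum_{f \in E} a_f \bb_f, \quad \text{where }
\bb_f := \be_{\pi_f(j)} - \btau_f.
\]
The vector $\bb_f$ is supported on $V_f$ and has entry sum $s_f$. The only
block of $G_{i \to e}$ that contains $i$ is $G_e$, and a block not
contained in $G_{i \to e}$ meets it at most in $i$. Therefore
\[
\bchi_e^T \bb_f = \begin{cases}
s_e - (\bb_e)_i, & \text{if } f = e,\\
s_f, & \text{if } f \neq e \text{ and } G_f \subseteq G_{i \to e},\\
0, & \text{otherwise,}
\end{cases}
\]
and so
\[
(CB)_{ij} = \alpha\beta_i - \sum_{e \,:\, i \in V_e} \frac{1}{a_e}
\sum_{f \,:\, G_f \subseteq G_{i \to e}} a_f s_f
+ \sum_{e \,:\, i \in V_e} (\bb_e)_i.
\]
The first two terms cancel, by the definition of $\beta_i$ together with
\eqref{Eratios} and \eqref{Eblock}. The last sum may be extended over all
$e \in E$, so by \eqref{Eones} it is the $i$th entry of $\be_j - \tauout$.
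Thus $CB = \Id - \tauout\one^T$. Since $\one^T B = \alpha\one^T$, we get
\[
\left( \alpha^{-1} \tauout \one^T + C \right) B = \Id.
\]
The theorem follows from $D^{-1} = B^{-1}M^{-1}$ and $\alpha =
\det(D)/\kappa(D)$.
\end{proof}

\end{document}
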